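\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}\ }

\title[Integral fusion categories of rank at most four]{Integral Fusion Categories of Rank at Most Four in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
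\subjclass[2020]{18M20, 16T05}

\begin{document}

\begin{abstract}
We prove that an integral fusion category of rank at most four, over an algebraically closed field of any characteristic, has the fusion rules of a finite group. In particular, the simple integral fusion rings of rank four, proposed by Dong, Palcoux and Plessis as candidates for categorification in positive characteristic, have no categorification in any characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Dong, Palcoux and Plessis~\cite{DPP} have recently obtained an explicit family of simple integral fusion rings of rank four. No such ring comes from a complex fusion category~\cite[Theorem~1.1]{ABDP}. They propose these rings as candidates for a positive answer to a question of Liu, Palcoux and Ren (see~\cite[Section~1]{DPP}): can a fusion ring have a categorification in positive characteristic and none in characteristic zero?

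A \textit{fusion category} over an algebraically closed field $\Bbbk$ is a semisimple rigid $\Bbbk$-linear tensor category with simple unit and finitely many isomorphism classes of simple objects. The number of these classes is the \textit{rank}. The category is \textit{integral} when the Frobenius--Perron dimensions of its objects are integers, as for the modules over a semisimple quasi-Hopf algebra.

In characteristic zero, the classification of integral fusion categories of small rank rests on the class equation: the formal codegrees are integers, and their reciprocals add up to one. The integrality is proved with the modular structure of the Drinfeld center. In characteristic $p>0$, a fusion category of nonzero global dimension lifts to characteristic zero~\cite[Theorem~9.3]{ENO}. So, as observed in~\cite{DPP}, the problem concerns global dimension zero, where the lifting theorem does not apply and the center is not semisimple. The same difficulty arises in the study of non-integral categories of rank two~\cite{EOV,Gel}.

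In this paper we solve the problem for all integral rings of rank at most four. Our main result (Theorem~\ref{thm:main}) states that \textit{the Grothendieck ring of an integral fusion category of rank at most four, in any characteristic, is the character ring of a finite group.} We assume neither a pivotal structure nor a braiding, and we make no hypothesis on the global dimension.

The proof avoids the center. In Section~\ref{sec:rot} we let a cyclic group act on $\Hom(\one,V^{\otimes k})$ by rotation. When $k$ is a large power of a prime $\ell\neq p$, the Galois orbits of the eigenvalues give congruences modulo large powers of $\ell$. In Section~\ref{sec:codeg} we pass to the limit and find that conjugate formal codegrees differ by units. In Section~\ref{sec:rings} we show that, in rank at most four, this forces the codegrees to be integers. Besides the character rings, only two rings remain, of dimensions $15$ and $42$. They are excluded in Section~\ref{sec:main}.

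Several ingredients have known antecedents. The description of Frobenius--Schur indicators as traces of rotations is due to Kashina, Sommerh\"auser and Zhu~\cite{KSZ}, who also used the resulting congruences modulo $\ell$. It was extended to pivotal categories by Ng and Schauenburg~\cite{NS} and to non-pivotal ones by Shimizu~\cite{Sh}. Brauer traces of cyclic shifts are used for Hopf algebras by Guo, Li and Lu~\cite{GLL}. In characteristic zero, Theorem~\ref{thm:unit} is due to Ostrik~\cite{Os}. For complex modular categories, the ratio of conjugate codegrees is written as a character value in~\cite[Lemma~2.8]{Li}.

\section{Fusion rings}\label{sec:fusion}

We fix the notation and recall the orthogonality relations. For a general reference, see~\cite{EGNO}.

\head{Basic definitions}
Let $K$ be a fusion ring, with basis $B\ni1$ and duality $X\mapsto X^{*}$. We denote by $\tau(x)$ the coefficient of $1$ in $x\in K$, and by $d\colon K\to\R$ the Frobenius--Perron character. The \textit{dimension} of $K$ is
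\[
 n=\sum_{X\in B}d(X)^{2}.
\]
The ring is \textit{integral} when $d(K)\subset\Z$. Its \textit{type} is the list of the numbers $d(X)$, $X\in B$. The basis elements with $d(X)=1$ are called \textit{invertible}, and they form a group. The ring is \textit{simple} when it has no fusion subring other than $\Z$ and itself.

The algebra $K\otimes\CC$ is semisimple and has the one-dimensional representation $d$. Hence every fusion ring of rank at most four is commutative.

\head{Formal codegrees}
Suppose that $K$ is commutative, and let $\chi\colon K\to\CC$ be a character. Its values are algebraic integers. For $X\in B$ we have $\chi(X^{*})=\overline{\chi(X)}$ and $|\chi(X)|\le d(X)$. The \textit{formal codegree} of $\chi$ (see~\cite{Os}) is
\[
 f_{\chi}=\sum_{X\in B}\chi(X)\chi(X^{*}).
\]
It is a real algebraic integer, and $1\le f_{\chi}\le f_{d}=n$. The element $r_{\chi}=\sum_{X\in B}\chi(X^{*})X$ satisfies
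\begin{equation}\label{e:eigen}
 x\,r_{\chi}=\chi(x)\,r_{\chi}\qquad(x\in K),
\end{equation}
and the $r_{\chi}/f_{\chi}$ are the primitive idempotents of $K\otimes\CC$. Therefore
\begin{equation}\label{e:orth}
 \sum_{X\in B}\chi(X)\psi(X^{*})=\delta_{\chi,\psi}f_{\chi},\qquad
 \tau=\sum_{\chi}\frac{\chi}{f_{\chi}},\qquad
 \sum_{\chi}\frac1{f_{\chi}}=1.
\end{equation}
The values of all the characters generate a finite Galois extension $F$ of $\Q$. The group $\Gal(F/\Q)$ permutes the characters, and $f_{\gamma\chi}=\gamma(f_{\chi})$. In particular, if $f_{\chi}$ is rational and no other character has the same codegree, then $\chi$ takes values in $\Z$.

\section{Framed objects and rotations}\label{sec:rot}

From now on, $\cC$ is a fusion category over an algebraically closed field $\Bbbk$ of characteristic $p\ge0$, and $K(\cC)$ is its Grothendieck ring. We omit the associativity and unit constraints. In this section we define the rotations and prove the congruences satisfied by their traces.

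\head{Framed objects}
We use two results that hold in every characteristic.
\begin{itemize}
 \item Every simple object $X$ is isomorphic to $X^{**}$, and the categorical trace of any isomorphism $X\to X^{**}$ is nonzero~\cite[Section~4.8]{EGNO}.
 \item There is an isomorphism of tensor functors $\delta\colon\Id_{\cC}\to(-)^{****}$. This is the categorical Radford formula~\cite[Theorem~3.3]{ENO-Radford}, the distinguished invertible object of a semisimple category being $\one$. See also~\cite[Section~7.19]{EGNO}.
\end{itemize}

A \textit{framing} of an object $V$ is an isomorphism $a\colon V^{**}\to V$ such that
\[
 a\circ a^{**}\circ\delta_{V}=\Id_{V}.
\]
Direct sums and tensor products of framed objects are framed. (Framed objects form the pivotal extension of $\cC$ of~\cite[Remark~3.1]{ENO}.) By rescaling an isomorphism $X^{**}\to X$, we see that a simple object $X$ has a framing $a_{X}$, unique up to sign. We choose one for each $X$, with $a_{\one}=\Id$.

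An arbitrary framed object can be written as
\begin{equation}\label{e:framed}
 V=\bigoplus_{X}X\otimes M_{X},\qquad a=\bigoplus_{X}a_{X}\otimes A_{X},\qquad A_{X}^{2}=\Id,
\end{equation}
where $M_{X}$ is a vector space and $A_{X}$ is an endomorphism of $M_{X}$. Each $A_{X}$ has a triangular form with diagonal entries $\pm1$. It is diagonalizable when $p\neq2$.

The \textit{dimension} $\dim(V,a)\in\Bbbk$ is the categorical trace of $a^{-1}$. It is multiplicative under tensor products and nonzero on simple objects, and
\begin{equation}\label{e:dim}
 \dim(V,a)=\sum_{X}\operatorname{Tr}(A_{X})\dim(X,a_{X}).
\end{equation}

\head{Rotations}
For any objects $V$ and $W$, we define
\[
 \rho_{V,W}\colon\Hom(\one,V\otimes W)\longrightarrow\Hom(\one,W\otimes V^{**})
\]
by
\[
 \rho_{V,W}(f)=(\ev_{V}\otimes\Id_{W\otimes V^{**}})\circ(\Id_{V^{*}}\otimes f\otimes\Id_{V^{**}})\circ\coev_{V^{*}}.
\]
This map is natural in $V$ and $W$. The definitions of the dual of a morphism and of the dual of a tensor product give
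\[
 \rho_{V,\one}(f)=f^{**},\qquad
 \rho_{V,W\otimes U^{**}}\circ\rho_{U,V\otimes W}=\rho_{U\otimes V,W}
\]
(compare~\cite{NS,Sh}). When $V$ has a framing $a$, we set
\[
 E_{V,W}(f)=(\Id_{W}\otimes a)\circ\rho_{V,W}(f).
\]
For framed objects $U$ and $V$, we obtain
\begin{equation}\label{e:E}
 E_{V,W\otimes U}\circ E_{U,V\otimes W}=E_{U\otimes V,W},\qquad E_{V,\one}^{2}=\Id.
\end{equation}
The second equality holds because $a\circ a^{**}\circ f^{****}=a\circ a^{**}\circ\delta_{V}\circ f=f$.

The \textit{rotation} of $\Hom(\one,V^{\otimes k})$ is $E_{k}(V)=E_{V,V^{\otimes(k-1)}}$. By~\eqref{e:E},
\begin{equation}\label{e:powers}
 E_{km}(V)^{m}=E_{k}(V^{\otimes m}),\qquad E_{k}(V)^{2k}=\Id.
\end{equation}

\head{Brauer traces}
Let $\ell\neq p$ be a prime. We fix primitive $\ell$th roots of unity $\xi\in\Bbbk$ and $\zeta\in\overline{\Q}_{\ell}$. Let $T$ be an endomorphism of a finite-dimensional $\Bbbk$-vector space such that $T^{\ell}=\Id$. Its \textit{Brauer trace} is
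\[
 \br(T)=\sum_{i=0}^{\ell-1}\zeta^{i}\dim_{\Bbbk}\ker(T-\xi^{i})\ \in\ \Z[\zeta].
\]
It is additive along $T$-stable filtrations. It vanishes when the space is the direct sum of $\ell$ subspaces that $T$ permutes cyclically.

After a choice of bases, the associativity and unit constraints of $\cC$, the duality morphisms of its simple objects, and the framings $a_{X}$ are given by finitely many scalars. Let $\Bbbk_{0}$ be the subfield of $\Bbbk$ that they generate. If $V$ is a direct sum of framed simple objects, then, for every $k$, the rotation $E_{k}(V)$ has a matrix with entries in $\Bbbk_{0}$.

\begin{lemma}\label{l:orbits}
For every prime $\ell\neq p$ there is an integer $c\ge1$ with the following property. Let $j\ge c$, and let $T$ be an endomorphism of a finite-dimensional $\Bbbk$-vector space $M$. If $T^{\ell^{j}}=\Id$ and the characteristic polynomial of $T$ has coefficients in $\Bbbk_{0}$, then
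\[
 \dim_{\Bbbk}M\equiv\br\bigl(T^{\ell^{j-1}}\bigr)\pmod{\ell^{j-c}\Z[\zeta]}.
\]
\end{lemma}

\begin{proof}
A finitely generated field contains only finitely many roots of unity. So the extension of $\Bbbk_{0}$ generated by the roots of unity of $\ell$-power order is infinite. Its Galois group is an infinite closed subgroup of $\Z_{\ell}^{\times}$, and hence contains $1+\ell^{c}\Z_{\ell}$ for some $c\ge1$.

An eigenvalue of $T$ of order less than $\ell^{j}$ contributes equally to the two sides. The eigenvalues $\lambda$ of order $\ell^{j}$ fall into orbits of $1+\ell^{c}\Z_{\ell}$ of length $\ell^{j-c}$. Both the multiplicity of $\lambda$ and the value of $\lambda^{\ell^{j-1}}$ are constant on each orbit.
\end{proof}

\head{Odd primes}
The rotation depends on the framing. For odd primes, we remove this dependence by rotating two steps at a time.

\begin{lemma}\label{l:odd}
Let $\ell\neq p$ be an odd prime. There is an additive map $\nu_{\ell}\colon K(\cC)\to\Z[\zeta]$ such that, for every simple object $X$ and every $j\ge c$,
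\begin{equation}\label{e:odd}
 \tau\bigl(X^{\ell^{j}}\bigr)\equiv\nu_{\ell}\bigl(X^{\ell^{j-1}}\bigr)\pmod{\ell^{j-c}\Z[\zeta]}.
\end{equation}
\end{lemma}

\begin{proof}
For a simple object $X$, set $\nu_{\ell}(X)=\br\bigl(E_{\ell}(X)^{2}\bigr)$. This makes sense by~\eqref{e:powers}, and it does not depend on the sign of the framing. We extend $\nu_{\ell}$ additively.

\step{Independence of the framing}
We claim that $\br\bigl(E_{\ell}(V)^{2}\bigr)=\nu_{\ell}([V])$ for every framed object $(V,a)$. By~\eqref{e:framed}, there is a decomposition $V=X_{1}\oplus\dots\oplus X_{t}$ into simple objects for which $a$ is upper triangular. We filter
\[
 \Hom(\one,V^{\otimes\ell})=\bigoplus_{i_{1},\dots,i_{\ell}}\Hom(\one,X_{i_{1}}\otimes\dots\otimes X_{i_{\ell}})
\]
by the sum $i_{1}+\dots+i_{\ell}$. The rotation preserves this filtration, and its action on the associated graded space involves only the diagonal part of $a$. So we may suppose that $a$ is diagonal.

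Then $E_{\ell}(V)^{2}$ permutes the summands by a cyclic shift of two places. Since $\ell$ is an odd prime, the nonconstant tuples form orbits of length $\ell$, and contribute $0$. The constant tuples contribute $\sum_{i}\nu_{\ell}(X_{i})$.

\step{The congruence}
Let $T=E_{\ell^{j}}(X)^{2}$. It acts on a space of dimension $\tau(X^{\ell^{j}})$. By~\eqref{e:powers}, we have $T^{\ell^{j}}=\Id$ and $T^{\ell^{j-1}}=E_{\ell}\bigl(X^{\otimes\ell^{j-1}}\bigr)^{2}$. Now~\eqref{e:odd} follows from the claim and Lemma~\ref{l:orbits}.
\end{proof}

\head{The prime two}
Suppose that $p\neq2$. By~\eqref{e:framed}, every framed object is a direct sum of objects $(X,\pm a_{X})$, with uniquely determined multiplicities. Let $\widetilde K$ be the Grothendieck ring of framed objects. The class $\epsilon$ of $(\one,-\Id)$ is central, and multiplication by $\epsilon$ changes the sign of a framing. We set
\[
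 K^{+}=\widetilde K/(\epsilon-1)=K(\cC),\qquad K^{-}=\widetilde K/(\epsilon+1).
\]
Both rings have a basis formed by the classes of the $(X,a_{X})$. We denote these classes by $X$, and we write $\tau$ for the coefficient of $1$ in either ring. The following facts are immediate.
\begin{itemize}
 \item If $N$ is a structure constant of $K^{+}$ and $N^{-}$ is the corresponding one of $K^{-}$, then $|N^{-}|\le N$ and $N^{-}\equiv N\pmod2$.
 \item The ring $\widetilde K$ is the ring of pairs $x=(x^{+},x^{-})\in K^{+}\times K^{-}$ whose coordinates are congruent modulo $2$.
 \item The coefficient of $(\one,\Id)$ in $x$ is $\tilde\tau(x)=\frac12\bigl(\tau(x^{+})+\tau(x^{-})\bigr)$. For a framed object $V$, the fixed space of $E_{V,\one}$ has dimension $\tilde\tau([V])$.
 \item The dimension is a ring homomorphism $K^{-}\to\Bbbk$ that vanishes on no basis element.
\end{itemize}

\begin{lemma}\label{l:two}
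Suppose that $p\neq2$. There is an additive map $\nu_{2}\colon K^{-}\to\Z$ with the following properties.
\begin{itemize}
 \item We have $\nu_{2}(1)=1$, and $|\nu_{2}(X)|\le1$ for every basis element $X$. If $X^{2}=1$ in $K^{-}$, then $\nu_{2}(X)=\pm1$.
 \item For every central idempotent $e=(e^{+},e^{-})$ of $\widetilde K\otimes\Z_{2}$,
 \begin{equation}\label{e:two}
  \nu_{2}(e^{-})=\tfrac12\bigl(\tau(e^{+})+\tau(e^{-})\bigr).
 \end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For a framed object $V$, let $\nu_{2}(V)$ be the Brauer trace of $E_{2}(V)$ on the fixed space of $E_{2}(V)^{2}$. For a direct sum $V_{1}\oplus V_{2}$, the rotation exchanges the two mixed summands, so $\nu_{2}$ is additive. It changes sign with the framing, so it factors through $K^{-}$. For a simple object $X$, the fixed space has dimension $\tilde\tau(X^{2})\le1$. This gives the first property.

Choose a framed object $V$ whose class $x$ is congruent to $e$ modulo $2$. Since $x$ commutes with $e$, the powers $x^{2^{j}}$ tend to $e$. We apply Lemma~\ref{l:orbits} to the restriction of $E_{2^{j}}(V)$ to the fixed space of $E_{2^{j}}(V)^{2^{j}}$. By~\eqref{e:powers}, we obtain
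\[
 \tilde\tau\bigl(x^{2^{j}}\bigr)\equiv\nu_{2}\bigl(x^{2^{j-1}}\bigr)\pmod{2^{j-c}}.
\]
Letting $j\to\infty$ gives~\eqref{e:two}.
\end{proof}

\section{Conjugate formal codegrees}\label{sec:codeg}

In this section we turn the congruences~\eqref{e:odd} into an exact identity.

\begin{thm}\label{thm:unit}
Suppose that $K=K(\cC)$ is commutative. For every character $\chi$ of $K$ and every $\gamma\in\Gal(F/\Q)$, the number $\gamma(f_{\chi})/f_{\chi}$ is an algebraic integer.
\end{thm}

\begin{proof}
We first realize $\gamma$ as a Frobenius element at a prime $\ell$. Then we compute $\nu_{\ell}$. Finally, we write $\gamma(f_{\chi})/f_{\chi}$ as a character value.

\step{Choice of $\ell$}
The discriminant of $K$ is nonzero, since $K\otimes\Q$ is semisimple. By Chebotarev's theorem, there is an odd prime $\ell\neq p$, unramified in $F$ and prime to this discriminant, such that $\gamma$ is the Frobenius element of a prime $\mathfrak l$ of $F$ above $\ell$.

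The ring $K_{\ell}=K\otimes\Z_{\ell}$ is a product of rings of integers of unramified extensions of $\Q_{\ell}$. Let $\varphi$ be its Frobenius automorphism, and let $m$ be the order of $\varphi$. Every character $\psi$ extends to a homomorphism $K_{\ell}\to F_{\mathfrak l}$, and $\psi\circ\varphi=\gamma\circ\psi$.

\step{Computation of $\nu_{\ell}$}
We extend $\tau$ and $\nu_{\ell}$ to $\Z_{\ell}$-linear maps on $K_{\ell}$. For $X\in B$, let
\[
 t_{X}=\lim_{j\to\infty}X^{\ell^{mj}}
\]
be the Teichm\"uller representative of $X$ in $K_{\ell}$. It satisfies $t_{X}\equiv X\pmod\ell$ and $\varphi(t_{X})=t_{X}^{\ell}$. Passing to the limit in~\eqref{e:odd}, we obtain
\[
 \nu_{\ell}(t_{X})=\tau(t_{X}^{\ell})=\tau\bigl(\varphi(t_{X})\bigr).
\]
By Nakayama's lemma, the $t_{X}$ form a basis of $K_{\ell}$. Hence $\nu_{\ell}=\tau\circ\varphi$.

In particular, $\nu_{\ell}(X)$ lies in $\Z[\zeta]\cap\Z_{\ell}$. This intersection is $\Z$, because the powers $1,\zeta,\dots,\zeta^{\ell-2}$ are linearly independent over $\Q_{\ell}$. By~\eqref{e:orth},
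\[
 \nu_{\ell}(X)=\sum_{\psi}\frac{(\gamma\psi)(X)}{f_{\psi}}\ \in\ \Z.
\]

\step{Conclusion}
The element $\kappa=\sum_{X\in B}\nu_{\ell}(X)X^{*}$ belongs to $K$. Again by~\eqref{e:orth},
\[
 (\gamma\chi)(\kappa)=\sum_{\psi}\frac1{f_{\psi}}\sum_{X\in B}(\gamma\psi)(X)\,(\gamma\chi)(X^{*})=\frac{\gamma(f_{\chi})}{f_{\chi}}.
\]
A character value on $K$ is an algebraic integer.
\end{proof}

\section{Integral rings of rank at most four}\label{sec:rings}

This section concerns rings only. We say that a commutative fusion ring satisfies \textit{condition} (U) if $\gamma(f_{\chi})/f_{\chi}$ is an algebraic integer for all $\chi$ and $\gamma$. We write $C_{k}$ for the cyclic group of order $k$ and $D_{10}$ for the dihedral group of order $10$.

For $\mu\in\{1,5\}$, let $K_{\mu}$ be the commutative fusion ring with basis $1,J,X,Y$ and relations
\begin{equation}\label{e:Kmu}
\begin{gathered}
 J^{2}=1,\qquad JX=X,\qquad JY=Y,\qquad X^{2}=1+J+X,\\
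 XY=2Y,\qquad Y^{2}=1+J+2X+\mu Y.
\end{gathered}
\end{equation}
The ring $K_{1}$ has type $(1,1,2,3)$ and dimension $15$. The ring $K_{5}$ has type $(1,1,2,6)$ and dimension $42$.

\begin{thm}\label{thm:rings}
Let $K$ be an integral fusion ring of rank at most four that satisfies \textup{(U)}. Then $K$ is $K_{1}$, $K_{5}$, or the character ring of one of the groups
\begin{equation}\label{e:groups}
 1,\quad C_{2},\quad C_{3},\quad S_{3},\quad C_{4},\quad C_{2}\times C_{2},\quad D_{10},\quad A_{4}.
\end{equation}
\end{thm}

The main step in the proof is the following lemma.

\begin{lemma}\label{l:integers}
Under the hypotheses of Theorem~\textup{\ref{thm:rings}}, all the formal codegrees of $K$ are integers.
\end{lemma}

\begin{proof}
Suppose that some codegree is irrational. Since $f_{d}=n$ is rational, at most three characters have irrational codegree. Their codegrees are permuted by $\Gal(F/\Q)$. So they are the distinct conjugates $f_{1},\dots,f_{k}$ of a single number, with $k=2$ or $k=3$.

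\step{Denominators}
Write $\sum_{i}1/f_{i}=a/b$ in lowest terms, so that $0<a<b$. By (U), the number $f_{j}a/b=\sum_{i}f_{j}/f_{i}$ is an algebraic integer. Since $a$ and $b$ are coprime, $f_{j}/b$ is an algebraic integer too. Hence
\[
 m=\prod_{j}\frac{f_{j}}{b}
\]
is a positive integer.

If $K$ has rank $k+1$, then $a/b=1-1/n$ by~\eqref{e:orth}, so $b=n$. But every $f_{j}$ is smaller than $n$, which gives $m<1$, a contradiction. Therefore $K$ has rank four and $k=2$. We denote its characters by $d,\chi,\psi,\psi'$, and their codegrees by $n,h,f,f'$, where $h\in\Z$ and $f<f'<n$.

\step{Reduction to one family}
Set $s=b-a$. By~\eqref{e:orth}, we have $1/n+1/h=s/b$. So $u=sh-b$ is a positive integer and $(sn-b)u=b^{2}$. Thus
\begin{equation}\label{e:nh}
 h=\frac{b+u}{s},\qquad \frac nb=\frac1s+\frac1u+\frac a{su}.
\end{equation}
In particular, $n/b\le a+2$. Moreover, $n/b\le(a+3)/2$ unless $s=u=1$.

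The numbers $f/b$ and $f'/b$ are the two distinct real roots of $x^{2}-ma\,x+m$. Hence $ma^{2}>4$ and
\begin{equation}\label{e:ineq}
 \frac{f'}{b}=\frac{ma+\sqrt{m(ma^{2}-4)}}{2}<\frac nb.
\end{equation}
The middle expression increases with $m$. We distinguish four cases.
\begin{itemize}
 \item If $a=1$, then $m\ge5$ and $f'/b>3=a+2$. This contradicts~\eqref{e:ineq}.
 \item If $a=2$, then $m\ge2$ and $f'/b>5/2$. So $s=u=1$, and $(n,h)=(12,4)$.
 \item If $a\ge3$ and $(s,u)\neq(1,1)$, then $a-\frac12<f'/b<(a+3)/2$. So $a=3$ and $n/b>5/2$, which forces $\{s,u\}=\{1,2\}$. Then $(n,h)$ is $(12,6)$ or $(15,3)$.
 \item If $a\ge3$ and $s=u=1$, then $m=1$, since $m\ge2$ would give $f'/b\ge a+\sqrt{a^{2}-2}>a+2$. In this case
 \begin{equation}\label{e:family}
  h=b+1,\qquad n=b(b+1),\qquad ff'=b^{2}.
 \end{equation}
\end{itemize}
In each remaining case, the four codegrees are distinct. So $\chi$ takes values in $\Z$. Since complex conjugation preserves codegrees, all the characters are real, and therefore all the basis elements are self-dual.

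If $n=12$, the type is $(1,1,1,3)$. Then $K$ contains an invertible element of order three, which is not self-dual. If $n=15$, the type is $(1,1,2,3)$. Then the nontrivial invertible element $J$ fixes the two non-invertible basis elements. So $1-J$ spans an ideal, on which $K$ acts by a character of codegree $2$. But the rational codegrees in this case are $15$ and $3$. Only~\eqref{e:family} remains.

\step{Exclusion of the family}
We regard the characters as vectors in $\R^{B}$. By~\eqref{e:orth}, they are pairwise orthogonal, and their squared lengths are $n,h,f,f'$. Write
\[
 d-\chi=g\,v,
\]
where $g$ is a positive integer and $v\in\Z^{B}$ has coprime coordinates. Set $q=h/g$. We have $\langle\chi,v\rangle=-q$, so $q$ is an integer dividing $b+1$. By~\eqref{e:family},
\[
 |v|^{2}=\frac{n+h}{g^{2}}=q^{2},\qquad |\chi\wedge v|^{2}=\frac{nh}{g^{2}}=bq^{2}.
\]

Since $\chi(1)=1$ and $v(1)=0$, the coordinates of $\chi\wedge v$ include the nonzero coordinates of $v$, up to sign. So they are coprime integers. The plane spanned by $\psi,\psi'$ is the orthogonal complement of the plane spanned by $\chi,v$. Hence
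\[
 \psi\wedge\psi'=\lambda\,{\star}(\chi\wedge v)
\]
for some $\lambda\in\R$, where the Hodge operator $\star$ permutes the coordinates up to sign. The coordinates of $\psi\wedge\psi'$ are algebraic integers. By B\'ezout's identity, so is $\lambda$.

Comparing squared lengths, we obtain $b^{2}=\lambda^{2}bq^{2}$. So $b/q^{2}$ is a rational algebraic integer. Thus $q$ divides both $b$ and $b+1$, and $q=1$.

It follows that $v$ has a single nonzero coordinate, say at $X_{0}\neq1$. Since $\psi$ and $\psi'$ are orthogonal to $v$, both vanish at $X_{0}$. After we delete this coordinate, $d,\psi,\psi'$ form an orthogonal basis of $\R^{3}$, with squared lengths $n_{0}=n-d(X_{0})^{2}$, $f$ and $f'$. Expanding in this basis the unit vector indexed by $1\in B$, we obtain
\[
 \frac1{n_{0}}+\frac1f+\frac1{f'}=1.
\]
Since $s=1$, this gives $n_{0}=b$. But $|\psi'(X)|\le d(X)$ for all $X$, so $f'\le n_{0}=b$. This contradicts $f'>\sqrt{ff'}=b$.
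\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
By Lemma~\ref{l:integers} and~\eqref{e:orth}, the codegrees are positive integers whose reciprocals add up to $1$, and $n$ is the largest of them. If $n$ equals the rank, then $K$ is the group ring of an abelian group of order at most four, and we are done. This covers ranks one and two.

\step{Rank three}
The other solutions are $(2,4,4)$ and $(2,3,6)$. Since $n-1$ is a sum of two positive squares, we have $n=6$, and the type is $(1,1,2)$. The nontrivial invertible element $J$ fixes the basis element $X$ of dimension $2$, so $X^{2}=1+J+X$. This is the character ring of $S_{3}$.

\step{Rank four}
The solutions other than $(4,4,4,4)$ are
\begin{gather*}
 (2,3,7,42),\ (2,3,8,24),\ (2,3,9,18),\ (2,3,10,15),\ (2,3,12,12),\\
 (2,4,5,20),\ (2,4,6,12),\ (2,4,8,8),\ (2,5,5,10),\ (2,6,6,6),\\
 (3,3,4,12),\ (3,3,6,6),\ (3,4,4,6).
\end{gather*}
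Since $n-1$ is a sum of three positive squares, $n$ is not $6$, $8$ or $24$. If $n=12$, the type is $(1,1,1,3)$. The three invertible elements fix the remaining basis element, and we obtain the character ring of $A_{4}$.

In the other cases, $n\in\{10,15,18,20,42\}$ and exactly one character $\chi$ has codegree $2$. It takes values in $\Z$. So it vanishes on $B$ except at $1$ and at one more element $J$, where $\chi(J)=\pm1$. Orthogonality to $d$ gives $\chi(J)=-1$ and $d(J)=1$. The possible types are therefore
\[
 (1,1,2,2),\quad(1,1,2,3),\quad(1,1,3,3),\quad(1,1,2,6).
\]

Let $X$ and $Y$ be the non-invertible basis elements, with $d(X)\le d(Y)$. We have $r_{\chi}=1-J$, so $JX=X$ and $JY=Y$ by~\eqref{e:eigen}. Hence both $XX^{*}$ and $YY^{*}$ equal $1+J$ plus a combination of $X$ and $Y$. This excludes the type $(1,1,3,3)$, because $3$ does not divide $9-2$.

Thus $d(X)=2$ and $XX^{*}=1+J+X'$, where $X'$ is a self-dual basis element of dimension $2$. It follows that $X$ and $Y$ are both self-dual.

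If $X'=X$, then Frobenius reciprocity gives $XY=2Y$, and $Y^{2}$ contains $1+J+2X$. So $d(Y)\neq2$, and counting dimensions shows that $K$ is $K_{1}$ or $K_{5}$.

Otherwise the type is $(1,1,2,2)$ and $X^{2}=1+J+Y$. The preceding argument, with $X$ and $Y$ exchanged, shows that $Y^{2}=1+J+X$. Then $XY=X+Y$, and $K$ is the character ring of $D_{10}$.
\end{proof}

\section{The classification}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cC$ be an integral fusion category of rank at most four over an algebraically closed field of any characteristic. Then $K(\cC)$ is the character ring of one of the groups~\eqref{e:groups}.
\end{thm}

To prove Theorem~\ref{thm:main}, we have to exclude the rings~\eqref{e:Kmu}. We begin with the larger one.

\begin{lemma}\label{l:42}
The ring $K_{5}$ is not the Grothendieck ring of a fusion category, in any characteristic.
\end{lemma}

\begin{proof}
Suppose that $K(\cC)=K_{5}$.

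\step{Characteristic two}
If $p=2$, the operators $A_{X}$ in~\eqref{e:framed} are unipotent. By~\eqref{e:dim}, the dimension of a framed object then depends only on its class in $K(\cC)$. So it defines a ring homomorphism $K(\cC)\to\Bbbk$ that vanishes on no basis element. This contradicts $XY=2Y$. From now on, $p\neq2$.

\step{The ring $K^{-}$}
We compute in $K^{-}$. Choose the sign of $a_{J}$ so that $JY=Y$. Then $\dim J=1$. The products $J^{2}$, $JX$, $XJ$ and $YJ$ are basis elements up to sign, and taking dimensions shows that all the signs are positive.

Since $JX^{2}=X^{2}$, we can choose the sign of $a_{X}$ so that $X^{2}=\pm(1+J)+X$. We have $XY=\alpha Y$ with $\alpha\in\{0,\pm2\}$, and associativity gives $\alpha^{2}=\pm2+\alpha$. Hence $\alpha=2$ and $X^{2}=1+J+X$. In the same way, $YX=2Y$. In particular, $K^{-}$ and $\widetilde K$ are commutative.

Write $Y^{2}=z+\mu Y$, with $z$ in the span of $1,J,X$. Then $Jz=z$ and $Xz=2z$, so $z$ is a multiple of $r=1+J+2X$. For a suitable sign of $a_{Y}$, we obtain
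\[
 Y^{2}=\eta r+\mu Y,\qquad\eta=\pm1,\qquad\mu\in\{1,3,5\}.
\]
We also have $r^{2}=6r$ and $rY=6Y$.

\step{First idempotent}
The element $(1+J-X)/3$ is an idempotent both in $K^{+}\otimes\Z_{2}$ and in $K^{-}\otimes\Z_{2}$. By~\eqref{e:two}, we have $1+\nu_{2}(J)-\nu_{2}(X)=1$. Since $\nu_{2}(J)=\pm1$, it follows that
\begin{equation}\label{e:nur}
 \nu_{2}(r)\in\{4,-2\}.
\end{equation}

\step{Second idempotent}
By Hensel's lemma, the equation $y^{2}=6\eta+\mu y$ has a unique odd solution $y\in\Z_{2}$. We have $Y(\eta r+yY)=y(\eta r+yY)$. Therefore
\[
 e^{-}=\frac{\eta r+yY}{6\eta+y^{2}}
\]
is an idempotent of $K^{-}\otimes\Z_{2}$. The same formula with $(\eta,\mu,y)=(1,5,-1)$ gives an idempotent $e^{+}=(r-Y)/7$ of $K^{+}\otimes\Z_{2}$. The coordinates of $e^{+}$ and $e^{-}$ are congruent modulo $2$. So~\eqref{e:two} applies, and after multiplication by $6\eta+y^{2}$ it reads
\begin{equation}\label{e:last}
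 \eta\,\nu_{2}(r)+y\,\nu_{2}(Y)=\frac{13\eta+y^{2}}{14}=\frac{19\eta+\mu y}{14}.
\end{equation}

If $y\notin\Q$, then~\eqref{e:last} gives $\nu_{2}(Y)=\mu/14$, which is not an integer. If $y\in\Q$, then $\mu^{2}+24\eta$ is a square, and $(\eta,\mu,y)$ is one of
\[
 (1,1,3),\qquad(-1,5,3),\qquad(1,5,-1).
\]
In the first two cases, the right-hand side of~\eqref{e:last} is not an integer. In the third case, we obtain $\nu_{2}(Y)=\nu_{2}(r)-1$, which is $\pm3$ by~\eqref{e:nur}. This contradicts $|\nu_{2}(Y)|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $K(\cC)$ is commutative, and it satisfies (U) by Theorem~\ref{thm:unit}. By Theorem~\ref{thm:rings} and Lemma~\ref{l:42}, it only remains to exclude $K_{1}$.

In any characteristic, the Frobenius--Perron dimension of a tensor subcategory of a finite tensor category divides that of the category, in the ring of algebraic integers (see~\cite{EO} or~\cite[Theorem~7.17.6]{EGNO}). If $K(\cC)=K_{1}$, then $1,J,X$ span a fusion subcategory of dimension $6$, while $\cC$ has dimension $15$. This is impossible.
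\end{proof}

\begin{rmk}
The arguments of Sections~\ref{sec:rot} and~\ref{sec:codeg} do not depend on the rank, but the estimates in Lemma~\ref{l:integers} do. We do not settle the case of rank five or more, nor the question of Liu, Palcoux and Ren for general fusion rings.
\end{rmk}

Every character ring has a complex categorification. Moreover, each of the four rings of rank four given by~\eqref{e:groups} has a proper nontrivial fusion subring spanned by invertible elements. We obtain the following consequence.

\begin{cor}
An integral fusion ring of rank at most four has a categorification in some characteristic if and only if it has one in characteristic zero. No simple integral fusion ring of rank four, and in particular none of those obtained in~\cite{DPP}, has a categorification in any characteristic.
\end{cor}

\end{document}
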